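\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newdefinition{example}[thm]{Example}
\newproof{proof}{Proof}
\newproof{pot}{Proof of Theorem \ref{main}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{frontmatter}
\title{Embedding commutative rings in semi-regular and coherent rings}
\author{Claude}
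\date{Autonomous unpublished manuscript}
\begin{abstract}
We decide when all commutative algebras over a given ring can be embedded in commutative rings that are semi-regular, coherent, or semi-coherent in the sense of Matlis. The answer is the same for the three classes: the base ring must be a $\Q$-algebra. Every $\Q$-algebra is a direct summand of a semi-regular ring $S/(x,y)$, where $S$ is a coherent domain of weak global dimension at most two. In every prime characteristic, however, there is a trivial ring extension, and also a product of finite quasi-Frobenius rings, which is not a subring of any commutative coherent ring.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\noindent Rings and algebras are understood to be commutative and unital, and a subring contains the identity of the ambient ring. In 1985, Matlis called a ring $R$ \emph{semi-regular} when each $R$-module is a submodule of a flat module, and \emph{semi-coherent} when this is required only of the modules $\Hom_R(E,E')$ with $E$ and $E'$ injective \cite{M85}. \emph{Coherence}, that is, finite presentation of all finitely generated ideals, lies between these two properties. Indeed, the modules $\Hom_R(E,E')$ are all flat precisely when $R$ is coherent \cite{M82}. Moreover, $R$ is semi-regular precisely when it is coherent and \emph{self fp-injective}, the latter meaning that $\Ext^1_R(X,R)=0$ for all finitely presented $X$; see \cite[Theorem 2]{Col} or \cite[Theorem 3.10]{Jain}. Semi-regular rings are also known as IF rings, and they go back to Sabbagh's 1971 paper on embedding problems \cite{Sab}.

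The classical examples are the quasi-Frobenius rings and the von Neumann regular rings. Further ones arise as homomorphic images. In 1966, Levy determined the Noetherian rings whose proper quotients are self-injective \cite{Levy}. Confirming a conjecture of Zaks, Matlis showed that the Pr\"ufer domains are exactly the domains whose quotients by nonzero finitely generated ideals are semi-regular \cite{M85}. Couchot treated chained rings in 2003 \cite{Cou}, and Adarbeh and Kabbaj settled the case of arbitrary rings in 2016. They found, in particular, that a semi-regular ring stays semi-regular modulo every finitely generated ideal if and only if it is arithmetical \cite[Corollary 2.12]{AK}. Other examples have been built from trivial ring extensions \cite{AK2,BCo}. These results leave open how far a semi-regular ring can depart from such models.

One way to measure this is to ask which rings occur as subrings of semi-regular rings. Every reduced ring does, since it lies in a product of fields. So does every Noetherian ring: write zero as a finite intersection of irreducible ideals and pass to total quotient rings. If noncommutative extensions are allowed, every algebra over a field lies in a von Neumann regular ring of endomorphisms, and Menal and V\'amos proved in 1989 that every ring lies in a self fp-injective ring \cite{MV}. The difficulty is to obtain coherence and commutativity together. To our knowledge, it was not even known whether every commutative ring is a subring of a commutative coherent ring.

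We show that the answer depends on the characteristic (Theorem~\ref{main}). Every $\Q$-algebra is a direct summand of a semi-regular ring. This ring is obtained from Matlis' construction one dimension higher: the Pr\"ufer domain is replaced by a coherent domain of weak global dimension two, and a regular sequence of length two is factored out. In characteristic $p>0$, by contrast, there is a ring having an ideal with $2p$ generators which does not become finitely presented in any ring extension. That ring is not even a subring of a semi-coherent ring. Section~\ref{ex} shows that the number two is optimal, and that self-injectivity and semi-regularity remain incomparable when one allows passage to a larger ring.

Several ingredients are borrowed. Lemma~\ref{step} is in the spirit of generic free resolutions \cite{Br}, and it preserves exactness by means of the $t$-linked extensions of \cite{DHLZ}. Lemma~\ref{start} modifies Hochster's forcing algebras \cite{Ho}. Lemma~\ref{trace} adapts the trace argument of Benson and Carlson \cite{BC} for group representations of dimension divisible by $p$.

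The table below records whether every algebra embeds in a ring of the given type.
\begin{center}
\begin{tabular}{l|c|c}
 & $\Q$-algebras & $\F_p$-algebras\\ \hline
semi-regular & yes & no\\
coherent & yes & no\\
semi-coherent & yes & no\\
self-injective & no & no
\end{tabular}
\end{center}

We write $Q(S)$ for the quotient field of a domain $S$. For $a,z\in R^m$, we put $a\cdot z:=\sum a_iz_i$ and $\Syz_R(a):=\{z\in R^m\mid a\cdot z=0\}$. The trivial extension $B\ltimes L$ of a ring $B$ by a $B$-module $L$ is the ring $B\oplus L$ in which $L$ is an ideal of square zero.

\section{Main result}\label{mr}

\noindent We say that a subring $A$ of $R$ is a \emph{direct summand} of $R$ if there is an $A$-linear map $R\to A$ sending $1$ to $1$. Such a map is called a \emph{retraction}; it need not be multiplicative.

\begin{thm}\label{main}
The following conditions on a ring $\Lambda$ are equivalent:
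\begin{enumerate}
\item[$(\mathcal{C}_1)$] Every $\Lambda$-algebra is a subring of a semi-regular ring.
\item[$(\mathcal{C}_2)$] Every $\Lambda$-algebra is a subring of a coherent ring.
\item[$(\mathcal{C}_3)$] Every $\Lambda$-algebra is a subring of a semi-coherent ring.
\item[$(\mathcal{C}_4)$] $\Lambda$ is a $\Q$-algebra.
\end{enumerate}
More precisely:
\begin{enumerate}
\item[(a)] Every nonzero $\Q$-algebra is a direct summand of a semi-regular ring $R=S/(x,y)S$, where $S$ is a domain over which every finite matrix has a free kernel of finite rank, and $x,y$ is a regular sequence in $S$. For all $n\geq1$ and $a\in R^n$, the module $\Syz_R(a)$ is generated by $n+1$ elements.
\item[(b)] Over every field $k$ of characteristic $p>0$, there is an algebra of the form $A=B\ltimes\Hom_k(B,k)$ which is not a subring of any semi-coherent ring. It has an ideal $I$, generated by $2p$ elements, such that $IR$ is not finitely presented for any ring $R\supseteq A$.
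\end{enumerate}
\end{thm}

In (a), the annihilator of each element of $R$ has two generators, and Example~\ref{two} shows that one generator cannot be achieved in general. By Example~\ref{product}, a ring with the properties in (b) can also be found among the self-injective rings.

The proof occupies seven lemmas. The first four lead to (a), and the last three to (b).

A nonzero finitely generated ideal $I$ of a domain $S$ is a \emph{GV-ideal} (after Glaz and Vasconcelos) if every $u\in Q(S)$ with $uI\subseteq S$ belongs to $S$. Let $\mathcal V(S)$ be the set of valuation rings $V$ with $S\subseteq V\subseteq Q(S)$ such that $IV=V$ for all GV-ideals $I$ of $S$. It contains $Q(S)$. We begin with a standard fact.

\begin{lemma}\label{val}
An integrally closed domain $S$ is the intersection of the rings in $\mathcal V(S)$.
\end{lemma}

\begin{proof}
Let $u\in Q(S)\setminus S$, and let $\p$ be a prime ideal minimal over $\fa:=\{s\in S\mid su\in S\}$. Then $u\notin S_\p$. Suppose that $\p$ contains a GV-ideal $I$. Since $I$ is finitely generated, $sI^n\subseteq\fa$ for some $s\notin\p$ and $n\geq 1$. Thus $suI^n\subseteq S$, and $n$ applications of the definition give $su\in S$. This means $s\in\fa\subseteq\p$, a contradiction. Hence $IS_\p=S_\p$ for all GV-ideals $I$. As $S_\p$ is integrally closed, one of its valuation overrings omits $u$, and this overring belongs to $\mathcal V(S)$.
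\hfill$\Box$\end{proof}

Characteristic zero will be used only through the following property. Let $g$ be an $r\times r$ matrix of indeterminates and $\mathcal O_r:=\Q[g,1/\det g]$. The group $\GL_r$ is linearly reductive over $\Q$, so its action on $\mathcal O_r$ by left translation has a Reynolds operator \cite[Chapter 1, \S1]{GIT}. This is a $\Q$-linear map $h_r:\mathcal O_r\to\Q$ such that $h_r(1)=1$ and
\begin{equation}\label{haar}
(\id_K\otimes h_r)\big(\varphi(\gamma g)\big)=h_r(\varphi)
\end{equation}
for every $\Q$-algebra $K$, every $\gamma\in\GL_r(K)$, and every $\varphi\in\mathcal O_r$.

Call an extension $S\subseteq S'$ of integrally closed domains \emph{admissible} if $S$ is a direct summand of $S'$ and $IS'$ is a GV-ideal of $S'$ for every GV-ideal $I$ of $S$.

\begin{lemma}\label{step}
Let $S$ be an integrally closed domain containing $\Q$, and let $a$ be an $n\times m$ matrix over $S$. There is an admissible extension $S\subseteq S'$ such that, for every admissible extension $S'\subseteq S''$, the kernel of $a:(S'')^m\to(S'')^n$ is free of finite rank.
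\end{lemma}

\begin{proof}
Put $K:=Q(S)$, let $U\subseteq K^m$ be the kernel of $a$, and let $r:=\dim_KU$. If $r=0$, take $S'=S$. Otherwise, choose an $m\times r$ matrix $e$ whose columns form a basis of $U$, and set
$$C:=K\otimes_\Q\mathcal O_r=K[g,1/\det g],\qquad b:=eg.$$
Then $ab=0$.

Let $V\in\mathcal V(S)$. The module $V^m/(U\cap V^m)$ is finitely generated and torsion-free, hence free. So $U\cap V^m$ is a free direct summand of $V^m$ of rank $r$. Let the columns of $e_V$ be a basis of it. The $r\times r$ minors of $e_V$ generate the unit ideal of $V$, and $e=e_V\gamma_V$ for some $\gamma_V\in\GL_r(K)$. Define
$$g_V:=\gamma_Vg,\qquad C_V:=V[g_V,1/\det g_V]\subseteq C,\qquad S':=\bigcap_{V\in\mathcal V(S)}C_V.$$
The entries of $g_V$ are algebraically independent over $K$, so $C_V$ is an integrally closed domain with quotient field $Q(C)$. Therefore $S'$ is an integrally closed domain containing $S$. Since $b=e_Vg_V$ for every $V$, the entries of $b$ lie in $S'$.

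A finitely generated ideal $I'$ of $S'$ with $I'C_V=C_V$ for all $V$ is a GV-ideal, because $uI'\subseteq S'$ forces $u\in C_V$ for all $V$. This applies to $IS'$ for each GV-ideal $I$ of $S$. It also applies to the ideal $I_r(b)$ generated by the $r\times r$ minors of $b$, since these are the minors of $e_V$ multiplied by $\det g_V$.

Next, let $\rho:=\id_K\otimes h_r:C\to K$. The $V$-module $C_V$ is spanned by the elements $\varphi(\gamma_Vg)$ with $\varphi\in\mathcal O_r$, so (\ref{haar}) gives $\rho(C_V)\subseteq V$. By Lemma~\ref{val}, $\rho(S')\subseteq S$. Thus $\rho$ restricts to a retraction, and $S\subseteq S'$ is admissible.

Finally, let $S'\subseteq S''$ be admissible, and let $z\in(S'')^m$ satisfy $az=0$. The columns of $b$ form a basis of the kernel of $a$ over $Q(S'')$, so $z=bw$ for a unique $w\in Q(S'')^r$. Cramer's rule gives $I_r(b)w\subseteq(S'')^r$. As $I_r(b)S''$ is a GV-ideal, $w\in(S'')^r$. Hence the columns of $b$ form a basis of the kernel of $a$ over $S''$.
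\hfill$\Box$\end{proof}

\begin{lemma}\label{tower}
Every integrally closed domain $S_0$ containing $\Q$ has an admissible extension $S$ over which every finite matrix has a free kernel of finite rank.
\end{lemma}

\begin{proof}
Consider a well-ordered chain $(S_\alpha)$, with unions taken at limit ordinals, in which every step $S_\alpha\subseteq S_{\alpha+1}$ is admissible. We check by induction on $\beta$ that $S_\alpha\subseteq S_\beta$ is admissible for all $\alpha\leq\beta$, with retractions $\rho_{\alpha\beta}:S_\beta\to S_\alpha$ that extend one another as $\beta$ grows. At a successor, take $\rho_{\alpha,\beta+1}:=\rho_{\alpha\beta}\rho_{\beta,\beta+1}$; the condition on GV-ideals is clearly transitive. At a limit $\beta$, the domain $S_\beta$ is integrally closed, and we take the union of the retractions. Let $I$ be a GV-ideal of $S_\alpha$, and let $u\in Q(S_\beta)$ satisfy $uI\subseteq S_\beta$. Since $I$ is finitely generated, there is $\gamma$ with $\alpha\leq\gamma<\beta$, $u\in Q(S_\gamma)$, and $uI\subseteq S_\gamma$. So $u\in S_\gamma$, which completes the induction.

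Now well-order the finite matrices over $S_0$ and apply Lemma~\ref{step} to each in turn. This gives an extension $S^{(1)}$. Do the same with the matrices over $S^{(1)}$ to obtain $S^{(2)}$, and so on, and put $S:=\bigcup_nS^{(n)}$. Every finite matrix over $S$ has been treated at some stage, and $S$ is an admissible extension of the ring produced at that stage.
\hfill$\Box$\end{proof}

The next lemma turns an arbitrary ideal into the contraction of a GV-ideal with two generators.

\begin{lemma}\label{start}
Let $J$ be an ideal of a polynomial ring $P$ over $\Q$ in any set of indeterminates. There are an integrally closed domain $S_0\supseteq P$, nonzero elements $x,y\in S_0$, and a retraction $\rho_0:S_0\to P$ such that $(x,y)S_0$ is a GV-ideal,
$$J\subseteq(x,y)S_0,\qquad\text{and}\qquad\rho_0\big((x,y)S_0\big)\subseteq J.$$
\end{lemma}

\begin{proof}
Let $(f_i)$ be a family of generators of $J$, and let $(t_i)$ be new indeterminates. Write
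$$g=\begin{pmatrix}x&y\\ z&w\end{pmatrix},\qquad\delta:=xw-yz,\qquad C:=P[(t_i)]\otimes_\Q\mathcal O_2.$$
The domain $C$ is a localization of a polynomial ring over $\Q$, so it is integrally closed. Consider the $P$-linear derivations
$$D_0:=x\frac{\partial}{\partial z}+y\frac{\partial}{\partial w},\qquad D:=D_0+\sum_if_i\frac{\partial}{\partial t_i}$$
of $C$, and let $S_0:=\Ker D$. This subring contains $P$, $x$, $y$, and $\delta^{\pm1}$. By the quotient rule, $Q(S_0)\cap C=S_0$. It follows that $S_0$ is integrally closed and, since $(x,y)C=C$, that $(x,y)S_0$ is a GV-ideal. The elements
$$u_i:=\frac{f_iw-t_iy}{\delta},\qquad v_i:=\frac{t_ix-f_iz}{\delta}$$
are killed by $D$ and satisfy $xu_i+yv_i=f_i$. Hence $J\subseteq(x,y)S_0$.

Define a $P$-linear map $\rho_0:C\to P$ by $\rho_0(q\otimes\varphi):=q(0)h_2(\varphi)$, where $q(0)$ results from setting all $t_i$ equal to $0$. Then $\rho_0(1)=1$. Apply (\ref{haar}) with $K=\Q[c]$ and $\gamma=\left(\begin{smallmatrix}1&0\\ c&1\end{smallmatrix}\right)$. Comparing the coefficients of $c$, we get $h_2(D_0\varphi)=0$ for all $\varphi\in\mathcal O_2$. So $\rho_0D_0=0$, and consequently $\rho_0(DC)\subseteq J$. For $s,s'\in S_0$, we have
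$$xs+ys'=D(zs+ws'),$$
and therefore $\rho_0(xs+ys')\in J$. The restriction of $\rho_0$ to $S_0$ is as required.
\hfill$\Box$\end{proof}

We now turn to (b). The following restriction on multilinear forms holds in every characteristic.

\begin{lemma}\label{forms}
Let $R$ be a ring and $a\in R^m$. Assume that $R$ is semi-coherent, or that the ideal $(a_1,\dots,a_m)R$ is finitely presented. Then there is an integer $r$ with the following property. If $N>r$ and an $N$-linear form $T:(R^m)^N\to R$ vanishes on every $N$-tuple from $\Syz_R(a)$ having two equal terms, then $T$ vanishes on $\Syz_R(a)^N$.
\end{lemma}

\begin{proof}
Put $Z:=\Syz_R(a)$. We first find $y_1,\dots,y_r\in Z$, with $r\geq1$, such that, for all $c\in R^m$,
\begin{equation}\label{test}
c\cdot y_1=\dots=c\cdot y_r=0\quad\Longrightarrow\quad c\cdot z=0\ \text{ for all }z\in Z.
\end{equation}
If the ideal is finitely presented, take generators of $Z$. Suppose that $R$ is semi-coherent, and let $E$ be an injective module containing $R$. Then $R$ embeds in $\Hom_R(E,E)$. So the product $R^Z$ embeds in $\Hom_R(E,E^Z)$, and hence in a flat module $G$. The elements $\zeta_i:=(z_i)_{z\in Z}\in R^Z$ satisfy $\sum_ia_i\zeta_i=0$. By the equational criterion for flatness, there are $y_1,\dots,y_r\in Z$ and $g_1,\dots,g_r\in G$ with $\zeta_i=\sum_jy_{ji}g_j$ for all $i$. If $c\cdot y_j=0$ for all $j$, then $\sum_ic_i\zeta_i=0$. This proves (\ref{test}).

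Let $N>r$. Any $N$-tuple from $\{y_1,\dots,y_r\}$ has two equal terms, so $T$ vanishes on it. When all arguments but one are fixed, $T$ has the form $z\mapsto c\cdot z$. Thus (\ref{test}) allows us to replace the arguments, one at a time, by arbitrary elements of $Z$.
\hfill$\Box$\end{proof}

Over a $\Q$-algebra, this conclusion always holds with $r=m$, as one sees by antisymmetrizing $T$. In prime characteristic, we shall violate it by means of a trace. Fix a field $k$ of characteristic $p>0$, and put
$$m:=2p,\qquad P:=k[x_1,\dots,x_m],\qquad\x:=(x_1,\dots,x_m),\qquad\m:=\sum_ix_iP.$$
Let $F$ be the free $P$-module with basis $e_1,\dots,e_m$, and set
$$\xi:=\sum_ix_ie_i,\qquad M:=F/P\xi.$$
Each localization $M_{x_i}$ is free of rank $m-1$. Unadorned tensor products are now taken over $P$. For $N\geq2$ and a transposition $\sigma$ of two factors of $M^{\otimes N}$, let
$$\pi_\sigma:M^{\otimes N}\longrightarrow M^{\otimes N}/(1-\sigma)M^{\otimes N}\cong\Sym^2M\otimes M^{\otimes(N-2)}$$
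be the canonical map. For an endomorphism $\theta$ of a finitely generated $P$-module, $\tr\theta$ denotes the trace of $\theta\otimes Q(P)$.

\begin{lemma}\label{trace}
For every $N\geq2$, there is a $k$-linear map $\tau:\End_P(M^{\otimes N})\to k$ such that $\tau(\id)\neq0$, while $\tau(\beta\pi_\sigma)=0$ for every transposition $\sigma$ and every $P$-linear map $\beta$ from the target of $\pi_\sigma$ to $M^{\otimes N}$.
\end{lemma}

\begin{proof}
For $\theta\in\End_P(M^{\otimes N})$, we have $\tr\theta\in\bigcap_iP_{x_i}=P$. Let $\tau(\theta)$ be the constant term of $\tr\theta$. Then $\tau(\id)=(m-1)^N=(-1)^N\neq0$.

Put $H:=\Sym^2M$ and $W:=M^{\otimes(N-2)}$. Since $\tr(\beta\pi_\sigma)=\tr(\pi_\sigma\beta)$, it suffices to prove that $\tr\theta\in\m$ for every $\theta\in\End_P(H\otimes W)$. From $\Sym M=(\Sym F)/(\xi)$, we obtain a free resolution
\begin{equation}\label{res}
0\longrightarrow F\xrightarrow{\ \xi\ }\Sym^2F\longrightarrow H\longrightarrow0.
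\end{equation}
The local cohomology of $P$ with support in $\m$ vanishes in degrees less than $m$, and $m\geq4$. By (\ref{res}), that of $H$ vanishes in degrees $0$ and $1$. In other words, the sequence
$$0\longrightarrow H\longrightarrow\bigoplus_iH_{x_i}\longrightarrow\bigoplus_{i<j}H_{x_ix_j}$$
is exact. The modules $H_{x_i}$ and $W_{x_i}$ are free of finite rank, so the partial trace of $\theta_{x_i}$ over $W_{x_i}$ is an endomorphism of $H_{x_i}$. Partial traces commute with localization. Hence these endomorphisms glue to some $\theta'\in\End_P(H)$, and $\tr\theta'=\tr\theta$.

Lift $\theta'$ to (\ref{res}). This gives $u\in\End_P(\Sym^2F)$ and $v\in\End_P(F)$ with
$$u(\xi e_j)=\xi\,v(e_j)\quad(1\leq j\leq m),\qquad\tr\theta'=\tr u-\tr v.$$
Let $u_0$ and $v_0$ be the reductions of $u$ and $v$ modulo $\m$. Comparing the terms of degree one in $x_1,\dots,x_m$, we find $u_0(e_ie_j)=e_iv_0(e_j)$ for all $i,j$. Therefore
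$$e_iv_0(e_j)=e_jv_0(e_i)$$
in the polynomial ring $k[e_1,\dots,e_m]$. Taking $i\neq j$, we see that $v_0(e_j)=ce_j$ for a scalar $c$ independent of $j$. Then $u_0$ is multiplication by $c$ as well. Thus, modulo $\m$,
$$\tr\theta'\equiv c\left(\frac{m(m+1)}{2}-m\right)=c\,p(2p-1)=0,$$
as was to be shown.
\hfill$\Box$\end{proof}

Let $R$ be a $P$-algebra and $w_1,\dots,w_N\in\Syz_R(\x)$. There is a $P$-linear map
$$M^{\otimes N}\longrightarrow R,\qquad e_{i_1}\otimes\dots\otimes e_{i_N}\longmapsto w_{1i_1}\cdots w_{Ni_N}.$$
For $t\in R\otimes M^{\otimes N}$, we denote by $t(w_1,\dots,w_N)$ the value at $t$ of its $R$-linear extension. If $w_i=w_j$ with $i\neq j$, the map factors through $\pi_\sigma$ for $\sigma=(i\ j)$. We call $t$ an \emph{$N$-obstruction} over $R$ if
\begin{enumerate}
\item[(O1)] $(\id_R\otimes\pi_\sigma)(t)=0$ for all transpositions $\sigma$, and
\item[(O2)] $t(z_1,\dots,z_N)\neq0$ for some $z_1,\dots,z_N\in\Syz_R(\x)$.
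\end{enumerate}
A homomorphism of $P$-algebras which does not kill the element in (O2) carries $t$ to an $N$-obstruction.

\begin{lemma}\label{obs}
Let $B:=P[z_{ni}\mid n\geq1,\ 1\leq i\leq m]\big/\big(\sum_ix_iz_{ni}\mid n\geq1\big)$ and $L:=\Hom_k(B,k)$. For every $N\geq2$, there is an $N$-obstruction over $A:=B\ltimes L$.
\end{lemma}

\begin{proof}
The ring $B$ is the symmetric algebra of a direct sum of countably many copies of $M$. It is multigraded by the degrees in the vectors $z_n:=(z_{n1},\dots,z_{nm})$. The component of degree one in each of $z_1,\dots,z_N$, and of degree zero in the others, is $M^{\otimes N}$. So the map $\iota:M^{\otimes N}\to B$ given by $e_{i_1}\otimes\dots\otimes e_{i_N}\mapsto z_{1i_1}\cdots z_{Ni_N}$ has a $P$-linear left inverse $q$.

For every finitely generated $P$-module $X$, the natural map
\begin{equation}\label{dual}
L\otimes X\longrightarrow\Hom_k\big(\Hom_P(X,B),k\big),\qquad\ell\otimes u\longmapsto\big(\varphi\mapsto\ell(\varphi(u))\big),
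\end{equation}
is an isomorphism. Indeed, both sides are right exact in $X$, and the map is bijective for $X=P$. Let $\tau$ be as in Lemma~\ref{trace}, and let $t\in L\otimes M^{\otimes N}\subseteq A\otimes M^{\otimes N}$ correspond under (\ref{dual}) to the functional $\varphi\mapsto\tau(q\varphi)$.

By naturality, $(\id_L\otimes\pi_\sigma)(t)$ corresponds to $\psi\mapsto\tau(q\psi\pi_\sigma)$, which is zero. This gives (O1). Next, write $t=\sum_\nu\ell_\nu\otimes u_\nu$. Then $t(z_1,\dots,z_N)=\sum_\nu\iota(u_\nu)\ell_\nu$ is an element of $L$, and its value at $1\in B$ is
$$\sum_\nu\ell_\nu(\iota(u_\nu))=\tau(q\iota)=\tau(\id)\neq0.$$
This gives (O2).
\hfill$\Box$\end{proof}

\begin{pot}
(a) Let $A$ be a nonzero $\Q$-algebra. For this part only, let $P$ be a polynomial ring over $\Q$ with $A=P/J$. Take $S_0,x,y,\rho_0$ from Lemma~\ref{start}, and an admissible extension $S_0\subseteq S$ from Lemma~\ref{tower}, with retraction $\rho_1:S\to S_0$. Put $R:=S/(x,y)S$. Since $J\subseteq(x,y)S$, the inclusion $P\subseteq S$ induces a ring homomorphism $A\to R$. Since $\rho_1$ is $S_0$-linear,
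$$\rho_0\rho_1\big((x,y)S\big)\subseteq\rho_0\big((x,y)S_0\big)\subseteq J.$$
So $\rho_0\rho_1$ induces an $A$-linear left inverse of $A\to R$. Hence $A$ is a subring and a direct summand of $R$. In particular, $R\neq0$.

If $s\in S$ and $ys\in xS$, then $(s/x)(x,y)\subseteq S$. As $(x,y)S$ is a GV-ideal, $s\in xS$. Thus $x,y$ is a regular sequence.

Let $a\in R^n$, and lift its entries to $\tilde a_1,\dots,\tilde a_n\in S$. The module $\Syz_S(\tilde a_1,\dots,\tilde a_n,x,y)$ is free, of rank $n+1$ because $x\neq0$. It maps onto $\Syz_R(a)$ by reduction of the first $n$ coordinates. So $\Syz_R(a)$ has $n+1$ generators, and $R$ is coherent.

Let $X$ be a finitely presented $R$-module. Then $X$ is finitely presented over $S$, so its projective dimension over $S$ is at most $2$. Recall Rees' theorem \cite{Rees}: if $c$ is a nonunit and a non-zero-divisor in a ring $C$, and $Y$ is a $C/cC$-module, then $\Ext^n_{C/cC}(Y,C/cC)\cong\Ext^{n+1}_C(Y,C)$ for all $n\geq0$. Applying it twice, we obtain
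$$\Ext^1_R(X,R)\cong\Ext^3_S(X,S)=0.$$
Thus $R$ is coherent and self fp-injective, that is, semi-regular.

(b) Return to $P=k[x_1,\dots,x_m]$, let $A$ be as in Lemma~\ref{obs}, and put $I:=\m A$. Let $R$ be any ring containing $A$, and let $N\geq2$. An $N$-obstruction over $A$ gives one over $R$, say
$$t=\sum c_{i_1\dots i_N}\otimes e_{i_1}\otimes\dots\otimes e_{i_N}.$$
The formula
$$T(w_1,\dots,w_N):=\sum c_{i_1\dots i_N}\,w_{1i_1}\cdots w_{Ni_N}$$
defines an $N$-linear form on $R^m$ which agrees with $t(w_1,\dots,w_N)$ on $\Syz_R(\x)^N$. By (O1), $T$ vanishes on the tuples from $\Syz_R(\x)$ having two equal terms. By (O2), it does not vanish on all of $\Syz_R(\x)^N$. Since $N$ is arbitrary, Lemma~\ref{forms} shows that $R$ is not semi-coherent and that $IR$ is not finitely presented.

It remains to prove the equivalence. Semi-regular rings are coherent and coherent rings are semi-coherent, so $(\mathcal C_1)\Rightarrow(\mathcal C_2)\Rightarrow(\mathcal C_3)$. Part (a) gives $(\mathcal C_4)\Rightarrow(\mathcal C_1)$. If $\Lambda$ is not a $\Q$-algebra, some prime number $p$ is a nonunit of $\Lambda$, so $\Lambda$ has a residue field $k$ of characteristic $p$. The $k$-algebra in (b) is then a $\Lambda$-algebra violating $(\mathcal C_3)$.
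\hfill$\Box$\end{pot}

For an individual ring, the theorem shows that embeddability can fail only in the presence of nonzero nilpotent elements of finite additive order.

\begin{corollary}\label{nil}
A ring $A$ whose nilradical is torsion-free as an abelian group is a subring of a semi-regular ring.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $A\otimes_{\mathbb Z}\Q$ is a subring of a semi-regular ring $R_1$ (possibly zero). The ring $R_2:=\prod_\p Q(A/\p)$, where $\p$ runs over the prime ideals of $A$, is von Neumann regular. So $R_1\times R_2$ is semi-regular. An element in the kernel of $A\to R_1\times R_2$ is nilpotent and has finite additive order, hence is zero.
\hfill$\Box$\end{proof}

We do not obtain a criterion for an individual ring of prime characteristic to embed in a coherent ring. Nor do we know whether every coherent ring of prime characteristic embeds in a semi-regular ring.

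\section{Examples}\label{ex}

\noindent Recall that a ring is \emph{arithmetical} when the ideals of each of its localizations at a maximal ideal form a chain. The first example compares Theorem~\ref{main}(a) with the setting of Zaks' conjecture.

\begin{example}\label{two}
The ring $A:=\Q[u,v]/(u^2,v^2)$ is not a subring of an arithmetical ring. Indeed, in every localization of such a ring at a maximal ideal, one of $u,v$ would divide the other, and this would force $uv=0$. Hence the domain $S$ in Theorem~\ref{main}(a) cannot be replaced by a Pr\"ufer domain, whatever ideal is factored out.

Neither is $A$ a subring of a semi-regular ring $R$ in which all annihilators of elements are principal, because such a ring is B\'ezout (cf.\ \cite{CN}). To see this, let $a,b\in R$ and $\Ann(a)=cR$. Then $\Ann(aR+bR)=c\Ann(bc)$ is principal, say equal to $dR$. The double annihilator condition \cite[Proposition 4.1]{M85} shows that $aR+bR=\Ann(d)$ is principal.

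Thus a semi-regular ring is arithmetical as soon as each $\Ann(a)$ has one generator, whereas two generators leave room for every $\Q$-algebra as a subring.
\end{example}

Self-injectivity and semi-regularity agree for Noetherian rings. The next two examples show that, in general, a ring with one of these properties need not embed in a ring with the other.

\begin{example}\label{product}
For every prime $p$, there is a product of finite local quasi-Frobenius $\F_p$-algebras which is not a subring of any semi-coherent ring.

Take $k=\F_p$ and $A$ as in Lemma~\ref{obs}. Tensor products commute with direct limits, so for each $N\geq2$ there is an $N$-obstruction over some finitely generated $P$-subalgebra $A_N$ of $A$. Let $s_N\in A_N$ be the nonzero element in (O2), and let $G_N$ be the quotient of $A_N$ by an ideal maximal among those not containing $s_N$. There is still an $N$-obstruction over $G_N$. Moreover, $G_N$ is a Noetherian ring with a least nonzero ideal, so it is a local Artinian ring with simple socle, hence quasi-Frobenius. It is finite, being Artinian and finitely generated over $\F_p$.

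The $P$-algebra $G:=\prod_{N\geq2}G_N$ is self-injective, as a product of self-injective rings. An $N$-obstruction over a direct factor of $G$ is an $N$-obstruction over $G$. The proof of Theorem~\ref{main}(b) therefore applies to $G$: no ring $R\supseteq G$ is semi-coherent, and $\m R$ is never finitely presented.

The same proof applies to the subring of $A$ generated by all the $A_N$. This is a countable example, and it is the union of a chain of Noetherian rings. So the class of subrings of coherent rings is closed neither under products nor under unions of chains.
\end{example}

The argument in the last example is modelled on the classical proof that a linearly compact module has finite Goldie dimension.

\begin{example}\label{selfinj}
Let $k$ be any field, and let $A$ be the $k$-algebra with basis $1,s,u_i,v_i$ ($i\geq1$) in which $u_iv_i=s$ and all other products of two of the elements $s,u_i,v_i$ are zero. Then $A$ is not a subring of a self-injective ring.

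Suppose that $A\subseteq R$ with $R$ self-injective. Call an ideal $\fa$ of $R$ \emph{small} if, for every finite sum $\sum r_jv_j\in\fa$, we have $r_js=0$ for all $j$. Multiplication by the $u_j$ shows that the zero ideal is small. By Zorn's lemma, there is a maximal small ideal $\fa$. For each $i$, the rule $a+\sum r_jv_j\mapsto r_is$, where $a\in\fa$, defines a homomorphism $\fa+\sum Rv_j\to R$. It is multiplication by some $u_i'\in R$, so
$$u_i'\fa=0,\qquad u_i'v_i=s,\qquad u_i'v_j=0\quad(j\neq i).$$
These equations show that $\sum r_iu_i'\mapsto\sum r_is$ is a well-defined homomorphism $\sum Ru_i'\to R$. Hence there is $v\in R$ with $u_i'v=s$ for all $i$. In particular, $v\notin\fa$. Now suppose $\sum_{j\leq n}r_jv_j=a+rv$ with $a\in\fa$ and $r\in R$. Multiplying by $u_{n+1}'$ gives $rs=0$, and multiplying by $u_j'$ then gives $r_js=rs=0$. So $\fa+Rv$ is small, contrary to the maximality of $\fa$.

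For $k=\Q$, Theorem~\ref{main} provides a semi-regular ring containing $A$. This semi-regular ring is not a subring of any self-injective ring.
\end{example}

\begin{thebibliography}{99}
\bibitem{AK} K. Adarbeh, S. Kabbaj, Zaks' conjecture on rings with semi-regular proper homomorphic images, arXiv:1604.03268.
\bibitem{AK2} K. Adarbeh, S. Kabbaj, Matlis' semi-regularity in trivial ring extensions issued from integral domains, arXiv:1604.02795.
\bibitem{BCo} D. Bennis, F. Couchot, On 1-semiregular and 2-semiregular rings, arXiv:2203.03262.
\bibitem{BC} D. J. Benson, J. F. Carlson, Nilpotent elements in the Green ring, J. Algebra 104 (1986) 329--350.
\bibitem{Br} W. Bruns, The existence of generic free resolutions and related objects, Math. Scand. 55 (1984) 33--46.
\bibitem{CN} V. Camillo, W. K. Nicholson, Quasi-morphic rings, J. Algebra Appl. 6 (2007) 789--799.
\bibitem{Col} R. R. Colby, Rings which have flat injective modules, J. Algebra 35 (1975) 239--252.
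\bibitem{Cou} F. Couchot, Injective modules and fp-injective modules over valuation rings, J. Algebra 267 (2003) 359--376.
\bibitem{DHLZ} D. E. Dobbs, E. G. Houston, T. G. Lucas, M. Zafrullah, $t$-linked overrings and Pr\"ufer $v$-multiplication domains, Comm. Algebra 17 (1989) 2835--2852.
\bibitem{Ho} M. Hochster, Solid closure, Contemp. Math. 159 (1994) 103--172.
\bibitem{Jain} S. Jain, Flat and FP-injectivity, Proc. Amer. Math. Soc. 41 (1973) 437--442.
\bibitem{Levy} L. S. Levy, Commutative rings whose homomorphic images are self-injective, Pacific J. Math. 18 (1966) 149--153.
\bibitem{M82} E. Matlis, Commutative coherent rings, Canad. J. Math. 34 (1982) 1240--1244.
\bibitem{M85} E. Matlis, Commutative semi-coherent and semi-regular rings, J. Algebra 95 (1985) 343--372.
\bibitem{MV} P. Menal, P. V\'amos, Pure ring extensions and self FP-injective rings, Math. Proc. Cambridge Philos. Soc. 105 (1989) 447--458.
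\bibitem{GIT} D. Mumford, J. Fogarty, F. Kirwan, Geometric Invariant Theory, third ed., Springer, Berlin, 1994.
\bibitem{Rees} D. Rees, A theorem of homological algebra, Proc. Cambridge Philos. Soc. 52 (1956) 605--610.
\bibitem{Sab} G. Sabbagh, Embedding problems for modules and rings with application to model-companions, J. Algebra 18 (1971) 390--403.
\end{thebibliography}

\end{document}
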